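\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Id}{\mathrm{Id}}

\numberwithin{equation}{section}

\newtheorem*{ta}{Theorem A}
\newtheorem*{pb}{Proposition B}
\newtheorem*{tc}{Theorem C}
\newtheorem*{cd}{Corollary D}
\newtheorem{fa}{Fact}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{re}{Remark}[section]

\begin{document}

\title[The Kamishima--Ornea theorems]
{Short proofs of the Kamishima--Ornea theorems on locally conformally
K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A preprint of Kamishima and Ornea from 2000 has two main theorems. The
first asserts that a compact locally conformally K\"ahler manifold with a
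purely conformal circle action is conformal to a Vaisman manifold. We show
that this is false in every dimension. We then give a half-page proof of the
corrected statement, with a complex flow in place of the circle, which needs
neither the Obata--Ferrand theorem nor compactness. The second theorem
characterizes Hopf manifolds by a noncompact flow of Lee-Cauchy-Riemann
transformations. We prove it, under weaker hypotheses, by taking a limit in a
finite-dimensional space of functions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g,J)$ is a connected Hermitian manifold with
$\dim_\CC M=n\geq 2$, and $\omega=g(\cdot,J\cdot)$.

\begin{de}
The metric $g$ is \emph{locally conformally K\"ahler} (l.c.K.) if
$d\omega=\theta\wedge\omega$ for a closed one-form $\theta$, the \emph{Lee
form}. It is \emph{Vaisman} if moreover $\theta$ is parallel and nonzero.
\end{de}

On the universal cover $p:\tilde M\to M$ we have $p^*\theta=d\tau$, and
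$h=e^{-\tau}p^*g$ is K\"ahler. Up to a constant, it is the only K\"ahler metric
in its conformal class. We say that $M$ is \emph{non-K\"ahler} if $g$ is not
conformal to a K\"ahler metric on $M$ itself. For Vaisman metrics the cover has
the following classical description. (Our Sasakian conventions are in \S 3.)

\begin{fa}[\cite{Va}, see also \cite{GOP}]\label{cone}
Let $g$ be a complete Vaisman metric, scaled so that $|\theta|=2$. There is a
complete, simply connected Sasakian manifold $(W,\eta)$, with metric $g_\eta$
and Reeb field $T$, such that
\[
\tilde M=\RR\times W,\quad p^*g=dt^2+g_\eta,\quad p^*\theta=-2\,dt,\quad
J\partial_t=T,
\]
and $J$ restricts to the CR structure of $W$. The fields $\partial_t$ and $T$
are holomorphic, and Killing for $p^*g$. Conversely, these formulas define a
Vaisman structure on $\RR\times W$ for every Sasakian $W$.
\end{fa}

This paper concerns the two main results of Kamishima and Ornea \cite{KO1},
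their Theorems A and C. We keep their lettering.

The first is about the group $\Aut_{l.c.K.}(M)$ of holomorphic conformal
transformations. A circle in this group is \emph{purely conformal} if it lifts
to an action of $\RR$ by non-isometric homotheties of $h$. Theorem A of
\cite{KO1} asserts that, if $M$ is compact and non-K\"ahler and has such a
circle, then $g$ is conformal to a Vaisman metric. \emph{This assertion is
false, so it cannot be proved as printed.} Proposition B gives a counterexample
for each $n\geq2$. We claim no priority for noticing the problem. In the later
literature a circle yields only a metric with potential, not necessarily
conformal to $g$ (see \cite{OV}, \cite{Is}), and in their published paper
\cite{KO2} Kamishima and Ornea replace the circle by a complex one-parameter
group. We prove the theorem of \cite{KO2} in full, and without assuming $M$
compact (Theorem A).

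The shortest earlier proof that we know is Istrati's \cite[\S4]{Is}. It averages
the metric over a compact torus containing the flow. To have such a torus one
needs the compactness of $\Aut_{l.c.K.}(M)$, which \cite{KO2} deduces from the
Obata--Ferrand theorem. Both proofs use the torus to see that the generator of
the flow has no zeros. We replace all this by the remark that a non-isometric
homothety fixes at most one point. Dividing the metric by the squared length of
the generator is the idea of \cite{KO2} and \cite{Is}. The identity
$\nabla\xi=\Id$ below is the familiar equation of a cone. Li \cite[\S5]{Li}
derives it in essentially the same way, for a field already known to be
non-isometric and nowhere zero.

The second result is about \emph{Lee-Cauchy-Riemann} (LCR) transformations. We
show that a compact Vaisman manifold with noncompact LCR group is a primary Hopf
manifold (Theorem C). With Corollary D, this covers Theorem C and Corollary D of
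\cite{KO1} and Theorem C of \cite{KO2}. Here Hopf manifolds carry, up to scale,
the weighted metrics of \cite{GO}, \cite{KO2}; the weights cannot be avoided
(Remark \ref{weights}). Our Theorem C requires neither a periodic Lee flow nor a
one-parameter group of LCR transformations.

The proof in \cite{KO1} follows Webster \cite{We}: it first shows that the
Chern--Moser tensor vanishes, and then studies a developing map. The proofs of
CR rigidity by Lee \cite{Le} and by Kloeckner and Minerbe \cite{KM} also have two
stages, flatness and then dynamics on the sphere. Schoen \cite{Sc} instead blows
the manifold up to the Heisenberg group, using Green functions and subelliptic
estimates. We borrow his idea of blowing up. Our observation is that no estimate
is needed to pass to the limit, because the contact forms involved all lie in the
finite-dimensional cone of Sasakian forms (cf.\ \cite{BGS}). One completeness
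lemma, applied twice, then identifies the sphere. The argument uses neither the
Chern--Moser tensor nor dynamics, and is the same for all $n\geq2$. Apart from
textbook material, it quotes only Facts \ref{cone}--\ref{heis}.

\section{Holomorphic conformal transformations}

A real vector field $V$ is \emph{holomorphic} if $\Ll_VJ=0$. Then $JV$ is also
holomorphic, and $[V,JV]=0$.

\begin{de}[cf.\ \cite{KO2}]
A holomorphic field $V\not\equiv0$ generates a \emph{holomorphic l.c.K.\ flow}
if $V$ and $JV$ are both complete and conformal.
\end{de}

By Fact \ref{cone}, the Lee field $\theta^\sharp$ of a compact Vaisman manifold
generates such a flow. So for compact $M$ the hypothesis of the next theorem is
also necessary for $g$ to be conformal to a Vaisman metric.

\begin{ta}
Let $(M,g,J)$ be a non-K\"ahler l.c.K.\ manifold, compact or not. If $V$
generates a holomorphic l.c.K.\ flow, then $V$ has no zeros and the metric
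$g/g(V,V)$ is Vaisman.
\end{ta}

\subsection*{Proof of Theorem A}
Lift $V$ to $\tilde M$. Let $\nabla$ and $\Omega$ be the Levi-Civita connection
and the K\"ahler form of $h$. Write
\begin{equation}\label{ab}
\Ll_Vh=2a\,h,\qquad \Ll_{JV}h=2b\,h .
\end{equation}
The forms $\Ll_V\Omega=2a\Omega$ and $\Ll_{JV}\Omega=2b\Omega$ are closed and
$n\geq2$, so $a$ and $b$ are constants. The endomorphism $L=\nabla V$ commutes
with $J$, because $V$ is holomorphic, and $\nabla(JV)=JL$. Thus \eqref{ab} reads
$L+L^*=2a\,\Id$ and $J(L-L^*)=2b\,\Id$, that is,
\[
\nabla V=a\,\Id-bJ .
\]
If $a=b=0$, then $h(V,V)$ is a positive constant. The metric $g/g(V,V)$, which
lifts to $h/h(V,V)$, is then K\"ahler, contrary to hypothesis. Hence we can put
\[
\xi=\frac{aV+bJV}{a^2+b^2},\qquad\text{and then}\qquad \nabla\xi=\Id .
\]

The field $\xi$ is complete, as $V$ and $JV$ are complete and commute. Since
$\Ll_\xi h=2h$, its flow multiplies $h$-distances by $e^t$, and so cannot fix two
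distinct points. But $\xi$ is lifted from $M$, and $p$ has more than one sheet
because $M$ is non-K\"ahler. Therefore $\xi$ has no zeros, and neither has $V$.

Let $s=h(\xi,\xi)$, so that $ds=2h(\xi,\cdot)$. The metric $\hat g=h/s$ is the
lift of $g/g(\xi,\xi)=(a^2+b^2)\,g/g(V,V)$. Its Lee form is
\begin{equation}\label{lee}
\hat\theta=-ds/s=-2\,\hat g(\xi,\cdot).
\end{equation}
From $\Ll_\xi h=2h$ and $\xi s=2s$ we get $\Ll_\xi\hat g=0$. So $\hat\theta$ is a
nonzero closed form dual to a Killing field, and hence is parallel. \qed

\medskip
The hypothesis on $JV$ cannot be dropped, even when $V$ generates a purely
conformal circle.

\begin{pb}
For every $n\geq2$, the manifold $M=(\CC^n\setminus\{0\})/(z\sim2z)$ has a
non-K\"ahler l.c.K.\ metric $g$ which admits a purely conformal circle of
holomorphic isometries, but is not conformal to any metric with parallel Lee
form.
\end{pb}

\begin{proof}
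Let $F=|z|^2+\varepsilon|z|\,\mathrm{Re}\,z_1$. The functions
$F_{j\bar k}=\partial^2F/\partial z_j\partial\bar z_k$ are invariant under the
dilations $z\mapsto rz$, $r>0$. For small $\varepsilon>0$ they therefore define a
K\"ahler metric $h$ on $\CC^n\setminus\{0\}$ which is uniformly equivalent to the
Euclidean metric. The metric $g=h/|z|^2$ descends to an l.c.K.\ metric on $M$. It
is non-K\"ahler, since $M\cong S^1\times S^{2n-1}$ has $b_2=0$. The dilation by
$r$ preserves $g$ and multiplies $h$ by $r^2$. So the circle $\RR^+/2^\ZZ$ is
purely conformal. (It is so in the chartwise wording of \cite{KO1} too: an
element other than the identity rescales the local K\"ahler metrics induced by
$h$ by constants $4^kr^2\neq1$.)

Suppose that a metric conformal to $g$ has parallel Lee form. This form is
nonzero, and Fact \ref{cone} gives a holomorphic field $\xi=\partial_t$, lifted
from $M$, with $\Ll_\xi h=2h$ and $\Ll_{J\xi}h=0$. Regard $\xi$ as a holomorphic
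map $\CC^n\setminus\{0\}\to\CC^n$. It extends over $0$ by Hartogs' theorem, and
$\xi(2z)=2\xi(z)$, so $\xi(z)=Bz$ for a matrix $B$.

The linear fields $(B-\Id)z$ and $iBz$ are Killing for $h$. As $h$ is uniformly
equivalent to the Euclidean metric, the matrices $e^{t(B-\Id)}$ and $e^{itB}$ are
bounded for $t\in\RR$. Hence the entire function
$\zeta\mapsto e^{\zeta(B-\Id)}$ is bounded, and $B=\Id$ by Liouville's theorem.
The flow of $J\xi$ at time $\pi$ is then $z\mapsto-z$, and it must preserve $h$.
This is impossible, because
$F_{2\bar2}(\pm1,0,\dots,0)=1\pm\varepsilon/2$.
\end{proof}

\begin{re}
The faulty step in \cite{KO1} is in Lemma 2.5, which asserts that $s=h(\xi,\xi)$
has zero derivative in the directions orthogonal to $\xi$ and $J\xi$. Above, this
follows from $\nabla\xi=\Id$, which depends on the second equation in \eqref{ab}.
\end{re}

\section{Lee-Cauchy-Riemann transformations}

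Suppose that $\theta$ has no zeros, and let
$H=\ker\theta\cap\ker(\theta\circ J)$. Written without coframes, the definition in
\cite{KO1} is as follows. A diffeomorphism $f$ of $M$ is an \emph{LCR
transformation} if, for some function $\lambda_f>0$,
\begin{equation}\label{lcr}
f^*\theta=\theta,\qquad f^*(\theta\circ J)=\lambda_f\,(\theta\circ J),
\end{equation}
the differential $f_*$ preserves the line field $\RR\theta^\sharp$, and
$f_*|_H$ commutes with $J$ and multiplies $g$ by $\lambda_f$. If $|\theta|$ is
constant, it follows that $f_*\theta^\sharp=\theta^\sharp$. We give the group
$\Aut_{LCR}(M)$ of these transformations the $C^\infty$ topology.

We next describe the models. Let $S\subset\CC^n$ be the unit sphere, with its
Sasakian form $\eta_0=\sum(x_jdy_j-y_jdx_j)$. For
$D=\mathrm{diag}(a_1,\dots,a_n)$ with all $a_j>0$, the form
\[
\eta_D=\frac{\eta_0}{\sum a_j|z_j|^2}
\]
is Sasakian, with Reeb field $iDz$. It makes $\RR\times S$ a Vaisman manifold, by
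Fact \ref{cone}. For $\ell>0$ and a diagonal unitary matrix $A$, let
$M(D,\ell,A)$ be the quotient by $(t,z)\mapsto(t+\ell,Az)$. The diffeomorphism
$(t,z)\mapsto e^{tD}z$ onto $\CC^n\setminus\{0\}$ is holomorphic: its differential
is complex linear on $\ker\eta_0$, and sends $\partial_t$ and $iDz$ to $De^{tD}z$
and $iDe^{tD}z$. So $M(D,\ell,A)$ is the primary Hopf manifold
$(\CC^n\setminus\{0\})/\langle e^{\ell D}A\rangle$.

\begin{tc}
Let $(M,g,J)$ be a compact Vaisman manifold with $\Aut_{LCR}(M)$ noncompact. Up to
a constant factor in the metric, $M$ is holomorphically isometric to a Hopf
manifold $M(D,\ell,A)$ with $A\in\{1\}\times{\rm U}(n-1)$. If the Lee field
generates a circle, then $A$ has finite order, and
$M=(S^1\times S^{2n-1})/\Gamma$ for a finite cyclic group
$\Gamma\subset S^1\times{\rm U}(n-1)$.
\end{tc}

\begin{cd}
Let $(M,g,J)$ be a compact l.c.K.\ manifold such that $\Aut_{LCR}(M)$ has a closed
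noncompact subgroup, for instance $\RR$ or $\CC^*$. Suppose that the Lee field
generates a circle, and that either {\rm(i)} $\theta$ is parallel, or {\rm(ii)}
the circle is a purely conformal subgroup of $\Aut_{l.c.K.}(M)$. Then all the
conclusions of Theorem C hold.
\end{cd}

\subsection*{Proof of Theorem C}
We begin with conventions. Let $(W,H,J)$ be a strictly pseudoconvex CR manifold of
dimension $2n-1$. Contact forms $\eta$ will have kernel $H$ and satisfy
$d\eta(Z,JZ)>0$ for $0\neq Z\in H$. The metric $g_\eta$ equals
$\frac12d\eta(\cdot,J\cdot)$ on $H$, and makes the Reeb field $T$ a unit normal to
$H$. A \emph{CR field} is a vector field whose local flow preserves $(H,J)$, and
$\eta$ is \emph{Sasakian} if $T$ is a CR field. In that case $g_\eta$ induces a
K\"ahler metric on the local orbit spaces of $T$. Let $\kappa(\eta)$ be the
pointwise norm of its curvature tensor. The function $\kappa(\eta)$ depends
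continuously on a finite jet of $\eta$, and
\begin{equation}\label{scale}
\kappa(c\,\eta)=\kappa(\eta)/c\qquad\text{for constants } c>0 .
\end{equation}

We use two more classical results.

\begin{fa}[\cite{CM}, \cite{Ta}]\label{finite}
On a connected strictly pseudoconvex CR manifold of dimension $2n-1$, the CR
fields form a space of dimension at most $\dim{\rm PU}(n,1)$. The CR automorphism
group of $S$ is ${\rm PU}(n,1)$. Consequently, every CR field on a connected open
subset of $S$ extends to a CR field on $S$.
\end{fa}

\begin{fa}[\cite{Tn}]\label{heis}
A complete, simply connected Sasakian manifold with $\kappa=0$ (equivalently, with
$\phi$-sectional curvature $-3$) is isomorphic to the Heisenberg group. In
particular, it is CR isomorphic to the complement $S\setminus\{\infty\}$ of a point
in $S$.
\end{fa}

Let $\eta$ be Sasakian. The \emph{Hamiltonian} of a CR field $X$ is the function
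$u=\eta(X)$. Write $X=uT+Y$ with $Y\in H$. The form $\Ll_X\eta=du+\iota_Yd\eta$ is
a multiple of $\eta$, and evaluation on $T$ shows that it equals $(Tu)\eta$.
Evaluating on $H$ and on $X$, we get
\begin{equation}\label{ham}
2g_\eta(JY,\cdot)=-du\ \text{ on }H,\qquad Xu=u\,Tu .
\end{equation}
Where $u>0$, it follows that $\Ll_X(\eta/u)=0$, so $\eta/u$ is Sasakian with Reeb
field $X$. Conversely, if a form $\eta/u$ is Sasakian, then $u$ is the Hamiltonian
of its Reeb field.

\begin{lm}\label{complete}
Let $(W,\eta)$ be a complete Sasakian manifold. Let $u\geq0$ be a Hamiltonian such
that $u$, $du$ and the Hessian of $u$ are bounded. Then $g_{\eta/u}$ is complete on
each component of $\{u>0\}$.
\end{lm}

\begin{proof}
Write $|\cdot|$ for the norm of $g_\eta$ and $\|\cdot\|$ for that of $g_{\eta/u}$.
Let $C_0>0$ bound the Hessian. Taylor's formula, along a geodesic starting in the
direction of $-\mathrm{grad}\,u$, gives $0\leq u-r|du|+C_0r^2/2$ for all $r\geq0$.
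Taking $r=|du|/C_0$, we obtain the standard inequality $|du|^2\leq2C_0u$.

Let $X$ be the CR field with Hamiltonian $u$. By \eqref{ham}, $|X|$ is bounded. At
a point where $u>0$, write a tangent vector as $Z=cX+Z'$ with $Z'\in H$. Then
$\|Z\|^2=c^2+|Z'|^2/u$. Hence, for some constant $C$,
\begin{align*}
|Z|&\leq|c|\,|X|+|Z'|\leq C\|Z\|,\\
|du(Z)|&\leq|c|\,u\,|Tu|+\sqrt{2C_0u}\,|Z'|\leq C\,u\,\|Z\| .
\end{align*}
So a Cauchy sequence for $g_{\eta/u}$ is Cauchy for $g_\eta$, and $\log u$ is
bounded along it. It therefore converges to a point where $u>0$.
\end{proof}

Now let $M$ be as in Theorem C, scaled so that $|\theta|=2$. Put
$G=\Aut_{LCR}(M)$, and write $\tilde M=\RR\times W$ as in Fact \ref{cone}. The form
$\eta=-dt\circ J$ is the lift of $\frac12\theta\circ J$, so we may also regard it
as a form on $M$. Any lift of $f\in G$ preserves $dt$ and $\partial_t$. It thus has
the form
\[
(t,w)\mapsto(t+c,\bar f(w)),
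\]
where $\bar f$ is a CR automorphism of $W$. By \eqref{lcr},
\begin{equation}\label{uf}
\bar f^*\eta=\eta/u_f,\qquad\text{where } u_f=1/\lambda_f .
\end{equation}
In particular the deck transformations, being the lifts of the identity, induce a
group $Q$ of CR automorphisms of $W$ preserving $\eta$.

A $Q$-invariant function on $W$ is the same thing as a function on $M$ which is
constant along the Lee field. Since $M$ is compact, $\kappa(\eta)$ is bounded.
Likewise, every smooth $Q$-invariant function attains its extrema and has bounded
differential and Hessian.

Let $E$ be the space of $Q$-invariant Hamiltonians. It is finite-dimensional by
Fact \ref{finite}, so convergence in $E$ is smooth convergence. For $u\in E$, with
CR field $X$, and for $f\in G$, put
\[
u\cdot f=u_f\,(u\circ f).
\]
This is a function on $M$, and it is the Hamiltonian of $\bar f^*X$, so it lies in
$E$. We obtain a linear right action of $G$ on $E$. The orbit of the constant $1$
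is $\{u_f: f\in G\}$.

\begin{lm}\label{orbit}
We have $\min u_f\leq1$ for every $f\in G$, while $\max u_f$ is unbounded on $G$.
\end{lm}

\begin{proof}
The map $f$ multiplies the volume form $\theta\wedge\eta\wedge(d\eta)^{n-1}$ of $M$
by $u_f^{-n}$, and preserves its integral. This gives the first claim.

Suppose that $u_f\leq C$ for all $f$. As $u_f\,(u_{f^{-1}}\circ f)=1$, we also have
$u_f\geq1/C$. The closed convex hull of the orbit of $1$ is compact and
$G$-invariant. Its centroid $u$, taken in its affine span, is therefore fixed by
$G$, and $u\geq1/C$. So $G$ preserves $\eta/u$, and hence the Riemannian metric
induced on $M$ by $dt^2+g_{\eta/u}$. The isometry group of this metric is compact
in the $C^\infty$ topology, and the conditions defining $G$ are closed in it. Thus
$G$ is compact, a contradiction.
\end{proof}

The main step is the following.

\begin{pr}\label{sphere}
The manifold $W$ is CR isomorphic to $S$, and $Q$ has a fixed point.
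\end{pr}

\begin{proof}
Choose $f_k\in G$ with $m_k=\max u_{f_k}\to\infty$. The functions
$u_k=u_{f_k}/m_k$ are bounded in $E$, so we may assume that they converge to some
$u\in E$. By Lemma \ref{orbit}, $\max u=1$ and $\min u=0$. By \eqref{uf} we have
$\eta/u_k=m_k\bar f_k^*\eta$, and \eqref{scale} gives
\[
\kappa(\eta/u_k)\leq\frac{\max\kappa(\eta)}{m_k}\longrightarrow0 .
\]
Let $U$ be a component of $\{u>0\}$. Note that $U\neq W$, since $u$ has a zero. On
$U$ the Sasakian form $\eta/u$ has $\kappa=0$, and its metric is complete by Lemma
\ref{complete}. Fact \ref{heis}, applied to the universal cover of $U$, gives a CR
covering map
\[
\Phi:S\setminus\{\infty\}\longrightarrow U .
\]

We now pull back the original form $\eta$. The Reeb field of $\Phi^*\eta$ is a CR
field, so by Fact \ref{finite} it extends to a CR field $T'$ on $S$. Its
Hamiltonian $v=\eta_0(T')$ is positive on $S\setminus\{\infty\}$, and there
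$\Phi^*\eta=\eta_0/v$. Suppose that $v(\infty)=0$. Then Lemma \ref{complete},
applied this time to $(S,\eta_0)$ and $v$, shows that $\Phi^*g_\eta$ is complete.
A local isometry from a complete manifold to a connected one is a surjective
covering. This gives $U=W$, which is false. Hence $v(\infty)>0$, and
$\eta'=\eta_0/v$ is a Sasakian form on all of $S$, with Reeb field $T'$.

To extend $\Phi$ over $\infty$, let $\psi'_r$ and $\psi_r$ be the flows of $T'$ and
$T$. They are defined for all $r$ and preserve the Sasakian structures. Since
$T'(\infty)\neq0$, we can choose $\delta>0$ with
$q=\psi'_{-\delta}(\infty)\neq\infty$. The CR map
$\psi_{-\delta}\circ\Phi\circ\psi'_\delta$ is defined on $S\setminus\{q\}$ and pulls
$\eta$ back to $\eta'$. As $\Phi_*T'=T$, it agrees with $\Phi$ off the arc
$\{\psi'_{-r}(\infty):0\leq r\leq\delta\}$. By continuity the two maps agree on
$S\setminus\{q,\infty\}$. Together they define a CR map $\Phi:S\to W$ with
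$\Phi^*\eta=\eta'$.

This map is a local isometry from a compact manifold, hence a covering. Since $W$
is simply connected, it is an isomorphism. Finally
$W\setminus U=\{\Phi(\infty)\}$, so $\Phi(\infty)$ is the only zero of the
$Q$-invariant function $u$. It is therefore fixed by $Q$.
\end{proof}

It remains to read off the normal form. Identify $W$ with $S$. The CR automorphisms
preserving $\eta$ form a closed group of isometries of $g_\eta$, and so a compact
subgroup $K$ of ${\rm PU}(n,1)$. Every such subgroup is conjugate into
${\rm U}(n)$, so after changing the identification we have $K\subset{\rm U}(n)$. The
group $K$ contains $Q$, and its centre contains the Reeb flow. Thus $T=iDz$ for a
Hermitian matrix $D$ commuting with $Q$. Moreover $\eta=\eta_0/\eta_0(T)$ and
$\eta_0(T)=\langle Dz,z\rangle$, so $D$ is positive definite.

Let $w_0$ be a fixed point of $Q$. The group $\pi_1(M)$ acts on the line
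$\RR\times\{w_0\}$ by translations, freely and properly discontinuously. It is
nontrivial, because $M$ is compact. So it is generated by one map
$(t,z)\mapsto(t+\ell,Az)$, where $\ell>0$, $A\in{\rm U}(n)$, $AD=DA$ and
$Aw_0=w_0$. Diagonalize $A$ and $D$ in a common unitary basis, whose first vector
is fixed by $A$. Then $M=M(D,\ell,A)$.

If the Lee flow is periodic, some map $(t,z)\mapsto(t+t_0,z)$ with $t_0>0$ is a
deck transformation. Then $t_0=k\ell$ and $A^k=\Id$ for an integer $k>0$. Hence $M$
is the quotient of $(\RR/k\ell\ZZ)\times S$ by the finite cyclic group generated by
$(\ell,A)$. \qed

\subsection*{Proof of Corollary D}
The group $\Aut_{LCR}(M)$ is noncompact, so case (i) is contained in Theorem C. We
show that (ii) implies (i).

In case (ii), $M$ is non-K\"ahler. Otherwise $h$ would descend to $M$, and the
circle would rescale its finite volume. The field $V=\theta^\sharp$ is holomorphic
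and conformal. From $\iota_{JV}\omega=\theta$ and $\theta(JV)=0$ we get
\[
\Ll_{JV}\omega=d\theta+\iota_{JV}(\theta\wedge\omega)=0 .
\]
So $JV$ preserves $g$, and its lift preserves $\tau$ and $h$. Theorem A therefore
applies to $V$, with $b=0$ in \eqref{ab}, and $V=a\xi$.

Put $e^\sigma=g(\xi,\xi)$, so that $g=e^\sigma\hat g$ and
$\theta=\hat\theta+d\sigma$ on $M$. By \eqref{lee} we also have
$\theta=a\,g(\xi,\cdot)=-\frac a2e^\sigma\hat\theta$. Hence (compare
\cite[\S2]{Is})
\[
d\sigma=-\Big(1+\frac a2\,e^\sigma\Big)\hat\theta .
\]
As $\hat\theta$ has no zeros, $e^\sigma=-2/a$ both at a maximum and at a minimum of
$\sigma$. So $\sigma$ is constant, and $g$ itself is Vaisman. \qed

\begin{re}\label{weights}
All weights $D$ occur in Theorem C and Corollary D. Indeed, the CR structure
underlying $\eta_D$ does not depend on $D$. Hence ${\rm PU}(n,1)$, acting on the
second factor of $M(D,\ell,\Id)=S^1\times S$, is a closed noncompact group of LCR
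transformations, and it commutes with the periodic Lee flow. The isometry in
\cite[Theorem C]{KO1} must therefore be understood, as in \cite{KO2}, with respect
to the weighted metrics and not only the round one.
\end{re}

\end{document}
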